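\documentclass[11pt,twoside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\div}{\operatorname{div}}
\newcommand{\R}{\mathbb{R}}

\title[Stability of balls in thermal insulation]{A short proof of the stability results for balls in two thermal insulation problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Huang, Li and Li on the stability of the ball for the optimal insulation energy with a radial heat source. We extend the temperature of the ball to the whole space and compare it with the temperature of the deformed body. One integration by parts then reduces the theorem to the isoperimetric inequality and the Steklov inequality, both of which are equalities for translations. Curvature and geometric evolution equations do not enter. For the temperature decay problem, we recover the symmetry breaking threshold without Bessel functions, and the same comparison shows that above it the ball is stable in every dimension.
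\end{abstract}

\maketitle

\section{Introduction}

This paper concerns two models for insulating a conducting body $\Omega\subset\R^n$, $n\ge2$. The body is coated with a thin layer of a poor conductor, whose rescaled thickness $h\ge0$ has a prescribed integral $m>0$ over $\partial\Omega$. In the thin layer limit of Acerbi-Buttazzo \cite{AB}, the coating adds $\int_{\partial\Omega}w^2/h\,d\sigma$ to the Dirichlet integral of the temperature $w$. The best $h$ is proportional to $|w|$ and turns this term into $\frac1m(\int_{\partial\Omega}|w|\,d\sigma)^2$, see Buttazzo \cite{Bu} and Bucur-Buttazzo-Nitsch \cite{BBN1}.

In the first problem the body is heated by a source $f$, and a good shape is one with a low value of
\begin{align}\label{E}
E_m(\Omega):=\inf_{w\in H^1(\Omega)}\Big\{\frac12\int_\Omega|\nabla w|^2dx+\frac1{2m}\Big(\int_{\partial\Omega}|w|\,d\sigma\Big)^2-\int_\Omega fw\,dx\Big\}.
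\end{align}
For constant $f$, Della Pietra-Nitsch-Scala-Trombetti \cite{PNST} proved that balls are optimal among bodies of given volume. For radial $f$ this can fail even at second order.

Let $B_R$ be the ball of radius $R$ about the origin, and let $P(\cdot)$ denote perimeter. The flow $F_t$ of a smooth vector field, not necessarily normal to $\partial B_R$, is \textit{volume-preserving} if $|F_t(B_R)|=|B_R|$ for small $|t|$. The ball is \textit{stable} for a shape functional $\mathcal E$ if along every such flow
\[
\frac{d}{dt}\Big|_{t=0}\mathcal E(F_t(B_R))=0\quad\mbox{and}\quad\frac{d^2}{dt^2}\Big|_{t=0}\mathcal E(F_t(B_R))\ge0.
\]
Our main purpose is to give a simple proof of the following result of Huang-Li-Li.

\begin{theorem}[{\cite[Theorem 1.1]{HLL}}]\label{main}
Let $f=f(r)\ge0$ be smooth and radial in $\R^n$, with mean value $\bar f$ over $B_R$.
\begin{itemize}
\item[(1)] Suppose that $f$ is nondecreasing, and nonconstant on $B_R$. Then there is no $m>0$ for which $B_R$ is stable for $E_m$.
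\item[(2)] Suppose that $f$ is nonincreasing and $f(R)\ge\frac{n-1}n\bar f$. Then $B_R$ is stable for $E_m$ whatever the value of $m>0$.
\item[(3)] Suppose that $f'(R)<0$ and $f(R)<\frac{n-1}n\bar f$. Then $B_R$ is stable for $E_m$ exactly when
\[
m\ge m_1:=\frac{nP(B_R)}{\bar f\,|f'(R)|}\Big(\frac{n-1}n\bar f-f(R)\Big)\big(\bar f-f(R)\big)>0.
\]
\end{itemize}
\end{theorem}

As in \cite{HLL}, this follows from a necessary and sufficient condition, Theorem \ref{criterion} below. That condition also shows why nonconstancy in (1) has to be understood on $B_R$.

The proof in \cite{HLL} first derives evolution equations for the area element, the normal speed, the second fundamental form and the mean curvature along a general flow. It then computes the first variation on every deformed domain and differentiates the four resulting boundary integrals. Earlier, Du-Li-Wang \cite{DLW} had treated constant $f$ and normal variations in this way, and Li-Yang \cite{LY} later took the same route for the Robin problem.

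We bypass these computations. The temperature of the deformed body is the radial temperature of the ball plus a harmonic function, and this gives an exact formula for the energy, \eqref{identity} below. The formula contains only the perimeter, volume integrals of fixed radial functions, and integrals of products of two factors that vanish at $t=0$. The perimeter is handled by the isoperimetric inequality, and the other terms need only first order expansions on the boundary. Our last step, the Steklov inequality with translations as the extremal case, is taken from \cite{HLL}.

In the second problem there is no source, and one wants a low rate of cooling
\begin{align}\label{L}
\lambda_m(\Omega):=\inf_{w\in H^1(\Omega)\setminus\{0\}}\frac{\int_\Omega|\nabla w|^2dx+\frac1m\big(\int_{\partial\Omega}|w|\,d\sigma\big)^2}{\int_\Omega w^2dx}.
\end{align}
Let $\mu_2(\Omega)$ be the lowest positive Neumann eigenvalue. Bucur-Buttazzo-Nitsch \cite[Theorem 3.1]{BBN} proved that $\lambda_m(B_R)=\mu_2(B_R)$ for exactly one value $m=m_0$, and that the optimal coating of the ball is uniform for $m>m_0$ but not for $m<m_0$. We use their theorem only to define $m_0$, and we reprove the two remaining results of \cite{HLL}.

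\begin{theorem}[{\cite[Theorem 1.3]{HLL}}]\label{threshold}
The threshold satisfies $\displaystyle m_0\,\mu_2(B_R)=\frac{n-1}n\,\frac{P^2(B_R)}{|B_R|}$.
\end{theorem}

\begin{theorem}\label{decay}
If $n\ge2$ and $m>m_0$, then $B_R$ is stable for $\lambda_m$.
\end{theorem}

Theorem \ref{threshold} was found through the second variation, and Huang-Li-Li-Yao \cite{HLLY} gave a more direct proof by Bessel recurrences. Here it comes from taking the divergence of the vector of Neumann eigenfunctions. Theorem \ref{decay} is \cite[Theorem 1.4]{HLL} when $n=2$, where it is proved using the monotonicity of Bessel quotients in their order. Our argument does not depend on the dimension.

Last, we mention some related work. Expansions around the ball are a classical tool, see Fuglede \cite{F} for the perimeter, Brasco-De Philippis-Velichkov \cite{BPV} for torsion, and Bandle-Wagner \cite{BW} for Robin problems. The reduction of \eqref{E} and \eqref{L} to linear problems with constant Neumann data, valid when the temperature is positive on the boundary, is also known, see \cite{BBN,HLL,HLLY}.

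Section 2 collects the elementary facts that we need. Section 3 expands $E_m$ at the ball, and section 4 deduces Theorem \ref{main}. Sections 5 and 6 prove Theorems \ref{threshold} and \ref{decay}, and are not needed for Theorem \ref{main}.

\section{Radial functions along volume-preserving flows}

We write $B=B_R$. Given a volume-preserving flow $F_t$ with velocity $\eta$, we set
\[
\Omega_t=F_t(B),\qquad P(t)=P(\Omega_t),\qquad \zeta=\eta\cdot\nu\ \mbox{ on }\partial B,
\]
where $\nu$ always denotes the outer unit normal. The norm of $L^2(\partial B)$ is $\|\cdot\|$. In expansions in $t$, a function on $\overline{\Omega}_t$ or $\partial\Omega_t$ is identified with its composition with $F_t$, and remainders are uniform. A \textit{translation} is a flow with constant $\eta\neq0$. For it, $\zeta$ is the restriction of a nonzero linear function.

\begin{proposition}\label{flow}
Let $g$ be smooth and radial. Then on $\partial\Omega_t$,
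\begin{align}\label{trace}
g=g(R)+tg'(R)\zeta+O(t^2),\qquad \partial_\nu g=g'(R)+tg''(R)\zeta+O(t^2).
\end{align}
Moreover,
\begin{align}\label{volume}
\int_{\Omega_t}g\,dx=\int_Bg\,dx+\frac{t^2}2g'(R)\|\zeta\|^2+O(t^3).
\end{align}
Finally, $P'(0)=0$ and $P''(0)\ge0$, with $P''(0)=0$ for translations.
\end{proposition}

\begin{proof}
For $x\in\partial B$ and $y=F_t(x)$ we have $|y|=R+t\zeta(x)+O(t^2)$. The unit vectors $\nu(y)$ and $y/|y|$ differ by $O(t)$, so their inner product is $1+O(t^2)$. This gives \eqref{trace}. Since the volume is constant,
\[
\frac d{dt}\int_{\Omega_t}g\,dx=\frac d{dt}\int_{\Omega_t}\big(g-g(R)\big)dx=\int_{\partial\Omega_t}\big(g-g(R)\big)\,\eta\cdot\nu\,d\sigma=tg'(R)\|\zeta\|^2+O(t^2),
\]
and \eqref{volume} follows by integration. The smooth function $P(t)$ has a minimum at $t=0$ by the isoperimetric inequality, and it is constant for translations.
\end{proof}

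Next we recall the Steklov inequality on the ball.

\begin{lemma}\label{steklov}
If $v\in C^2(\overline B)$ is harmonic, then $\int_B|\nabla v|^2dx\le R\|\partial_\nu v\|^2$. Equality holds when $\partial_\nu v$ is the restriction of a linear function.
\end{lemma}

\begin{proof}
Write $v=\sum_kv_k$, with $v_k$ a homogeneous harmonic polynomial of degree $k$. On $\partial B$ the $v_k$ are orthogonal and $\partial_\nu v_k=\frac kRv_k$. So the two sides are $\frac1R\sum_k k\|v_k\|^2$ and $\frac1R\sum_k k^2\|v_k\|^2$.
\end{proof}

We also use the standard smooth dependence of solutions on the domain, see Henrot-Pierre \cite[Chapter 5]{HP}, whose justification we recall. After composition with $F_t$, the operators $\Delta$, $\partial_\nu$ and the measure $d\sigma$ have coefficients smooth in $(t,x)$. The boundary value problems below thus become equations between the fixed spaces $C^{2,\alpha}(\overline B)$ and $C^\alpha(\overline B)\times C^{1,\alpha}(\partial B)$, $0<\alpha<1$, depending smoothly on $t$. At $t=0$ their linearizations are compact perturbations of $w\mapsto(-\Delta w,\partial_\nu w+w)$, which is an isomorphism by \cite[Theorem 6.31]{GT}. By the Fredholm alternative and the implicit function theorem, \textit{a solution at $t=0$ continues to a smooth curve of solutions in $C^{2,\alpha}(\overline B)$, provided that the linearized problem has trivial kernel.} The same holds with one more scalar unknown and one more scalar equation.

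\section{Expansion of $E_m(\cdot)$ at the ball}

Let $f\ge0$ be smooth and radial, with $\bar f>0$. Put
\begin{align}\label{abc}
c=\frac1{P(B)}\int_Bf\,dx=\frac Rn\bar f,\qquad a=\frac{mc}{P(B)},\qquad b=\frac{n-1}n\bar f-f(R),
\end{align}
and let $u$ be the smooth radial solution of $-\Delta u=f$ \textit{in all of $\R^n$} with $u(R)=a$. The divergence theorem and the equation give
\[
u'(R)=-c,\qquad u''(R)=b.
\]

\begin{proposition}\label{exact}
Let $c_t=\frac1{P(t)}\int_{\Omega_t}f\,dx$. For small $|t|$ there are harmonic functions $\phi_t$ on $\Omega_t$, depending smoothly on $t$, such that $\phi_0=0$, $\partial_\nu\phi_t=-c_t-\partial_\nu u$ on $\partial\Omega_t$, and
\begin{align}\label{identity}
-2E_m(\Omega_t)=mc_t^2+\int_{\Omega_t}|\nabla u|^2dx+2\int_{\partial\Omega_t}(u-a)\,\partial_\nu\phi_t\,d\sigma+\int_{\Omega_t}|\nabla\phi_t|^2dx.
\end{align}
In particular, $E_m(\Omega_t)$ is smooth in $t$.
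\end{proposition}

\begin{proof}
Dropping the absolute value in \eqref{E} gives a convex quadratic functional, which is minimized by any solution of
\begin{align}\label{state}
-\Delta w=f\ \mbox{ in }\Omega_t,\qquad \partial_\nu w=-\frac1m\int_{\partial\Omega_t}w\,d\sigma\ \mbox{ on }\partial\Omega_t.
\end{align}
At $t=0$ the function $u$ is a solution. The homogeneous problem has only the zero solution, as one sees on multiplying by $w$. So $u$ continues to a smooth curve of solutions $w_t$. Since $a>0$, we have $w_t>0$ on $\partial\Omega_t$ for small $|t|$. Restoring the absolute value can only increase the functional and does not change it at $w_t$, so $w_t$ attains the infimum \eqref{E}.

By the divergence theorem, the constant $\partial_\nu w_t$ equals $-c_t$, and so $\int_{\partial\Omega_t}w_t\,d\sigma=mc_t$. Testing \eqref{state} with $w_t$ now gives
\[
-2E_m(\Omega_t)=mc_t^2+\int_{\Omega_t}|\nabla w_t|^2dx.
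\]
Put $\phi_t=w_t-u$, expand the square, and integrate the cross term $\nabla(u-a)\cdot\nabla\phi_t$ by parts.
\end{proof}

\begin{lemma}\label{second}
The first derivative of $E_m(\Omega_t)$ vanishes at $t=0$, and
\begin{align}\label{E2}
\frac{d^2}{dt^2}\Big|_{t=0}E_m(\Omega_t)=ac\,P''(0)-\big(af'(R)+bc\big)\|\zeta\|^2-\int_B|\nabla v|^2dx,
\end{align}
where $v$ is harmonic in $B$ and $\partial_\nu v=-b\zeta$ on $\partial B$.
\end{lemma}

\begin{proof}
Proposition \ref{flow} gives
\[
c_t=c+\frac{t^2}{2P(B)}\big(f'(R)\|\zeta\|^2-cP''(0)\big)+O(t^3),
\]
and hence, on $\partial\Omega_t$,
\[
u-a=-tc\zeta+O(t^2),\qquad \partial_\nu\phi_t=-c_t-\partial_\nu u=-tb\zeta+O(t^2).
\]
Since $\phi_0=0$, we have $\phi_t=tv+O(t^2)$ in $C^2(\overline B)$, where $v$ is harmonic and $\partial_\nu v=-b\zeta$. Apply \eqref{volume} to $g=|\nabla u|^2$, for which $g'(R)=-2bc$. Up to $O(t^3)$, the four terms of \eqref{identity} then exceed their values at $t=0$ by $t^2$ times
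\[
af'(R)\|\zeta\|^2-acP''(0),\qquad -bc\|\zeta\|^2,\qquad 2bc\|\zeta\|^2,\qquad \int_B|\nabla v|^2dx,
\]
respectively. Adding them proves the lemma.
\end{proof}

\begin{remark}
Inserting the classical formula $P''(0)=\int_{\partial B}(|\nabla_{\partial B}\zeta|^2-\frac{n-1}{R^2}\zeta^2)\,d\sigma$ into \eqref{E2} recovers \cite[Lemma 3.4]{HLL}. We do not need this formula.
\end{remark}

\section{The stability criterion for the energy problem}

\begin{theorem}[{\cite[Theorem 4.1]{HLL}}]\label{criterion}
Let $f\ge0$ be smooth and radial, with $\bar f>0$. Then $B_R$ is stable for $E_m$ if and only if
\[
D:=\Big(f(R)-\frac{n-1}n\bar f\Big)\big(f(R)-\bar f\big)+\frac{m\bar f\,f'(R)}{nP(B_R)}\le0.
\]
\end{theorem}

\begin{proof}
By \eqref{abc} we have $c+Rb=R(\bar f-f(R))$, and so $af'(R)+bc+Rb^2=RD$. Thus \eqref{E2} reads
\[
\frac{d^2}{dt^2}\Big|_{t=0}E_m(\Omega_t)=ac\,P''(0)+\Big(R\|\partial_\nu v\|^2-\int_B|\nabla v|^2dx\Big)-RD\|\zeta\|^2.
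\]
By Proposition \ref{flow} and Lemma \ref{steklov}, the first two terms on the right are nonnegative, and both vanish for a translation. So the ball is stable if $D\le0$, and a translation destabilizes it if $D>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
In case (1), $f(R)>\bar f>0$ and $f'(R)\ge0$, so $D>0$. In case (2), either $f\equiv0$ and $E_m\equiv0$, or $0<\frac{n-1}n\bar f\le f(R)\le\bar f$ and $f'(R)\le0$, so that $D\le0$. In case (3), $\bar f>0$ and $D$ is a strictly decreasing affine function of $m$ that vanishes at $m_1$.
\end{proof}

\section{The eigenvalue problem and the value of $m_0$}

The absolute value in \eqref{L} can be removed in the same way as before.

\begin{lemma}\label{first}
Let $\Omega$ be a smooth bounded domain, and let $w\not\equiv0$ solve
\begin{align}\label{eigen}
-\Delta w=\kappa w\ \mbox{ in }\Omega,\qquad \partial_\nu w=-\frac1m\int_{\partial\Omega}w\,d\sigma\ \mbox{ on }\partial\Omega.
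\end{align}
If $\kappa<\mu_2(\Omega)$ and $w\ge0$ on $\partial\Omega$, then $\lambda_m(\Omega)=\kappa$.
\end{lemma}

\begin{proof}
The function $w$ is an eigenfunction of the form $q(w)=\int_\Omega|\nabla w|^2dx+\frac1m(\int_{\partial\Omega}w\,d\sigma)^2$. This form dominates the Dirichlet integral, so by the min-max principle its second eigenvalue is at least $\mu_2(\Omega)$. Hence $\kappa$ is its first eigenvalue. The numerator in \eqref{L} is at least $q$, with equality at $w$.
\end{proof}

Let $\rho(m)>0$ be the first eigenvalue of $-\Delta$ in $B$ with the Robin condition $\partial_\nu w+\frac{P(B)}mw=0$. It is continuous and strictly decreasing in $m$, and it is the only eigenvalue with a positive eigenfunction. This eigenfunction is radial and positive on $\overline B$, so it solves \eqref{eigen}. By Lemma \ref{first},
\begin{align}\label{robin}
\lambda_m(B)=\rho(m)\quad\mbox{whenever }\rho(m)<\mu_2(B).
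\end{align}

\begin{proof}[Proof of Theorem \ref{threshold}]
Let $\mu=\mu_2(B)$. It is classical, see Weinberger \cite{W}, that $\mu$ has eigenfunctions $g(r)x_i/r$, $1\le i\le n$, where $g>0$ on $(0,R]$, $g'(R)=0$ and $(g'+\frac{n-1}rg)'=-\mu g$. Put
\[
U=\div\Big(g(r)\frac xr\Big)=g'+\frac{n-1}rg.
\]
Then $-\Delta U=\mu U$, $U'=-\mu g\le0$ and $U(R)=\frac{n-1}Rg(R)>0$. So $U$ is a positive Robin eigenfunction, with parameter $-U'(R)/U(R)=\frac{\mu R}{n-1}$. This means that $\rho(m_*)=\mu$ for
\[
m_*=\frac{(n-1)P(B)}{R\mu}=\frac{n-1}n\,\frac{P^2(B)}{\mu|B|}.
\]
By \eqref{robin}, $\lambda_m(B)=\rho(m)$ for $m>m_*$. Also $\lambda_m$ is continuous in $m$, since $\lambda_m$ is nonincreasing and $m\lambda_m$ is nondecreasing. Therefore $\lambda_{m_*}(B)=\mu$, that is, $m_0=m_*$.
\end{proof}

\section{Stability of the ball above the threshold}

Let $m>m_0$. By section 5, $\lambda:=\lambda_m(B)=\rho(m)$ lies in $(0,\mu_2(B))$, so it is not a Neumann eigenvalue. Let $u$ be a positive Robin eigenfunction for $\lambda$, extended to a radial solution of $-\Delta u=\lambda u$ in $\R^n$. As in section 3, write
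\[
a=u(R)>0,\qquad c=-u'(R)=\frac{aP(B)}m>0,\qquad b=u''(R).
\]

\begin{lemma}\label{secondL}
The function $\lambda_m(\Omega_t)$ is smooth near $t=0$, its first derivative vanishes there, and
\begin{align}\label{L2}
\frac12\Big(\int_Bu^2dx\Big)\frac{d^2}{dt^2}\Big|_{t=0}\lambda_m(\Omega_t)=ac\,P''(0)-bc\|\zeta\|^2-\int_{\partial B}v\,\partial_\nu v\,d\sigma,
\end{align}
where $\Delta v+\lambda v=0$ in $B$ and $\partial_\nu v=-b\zeta$ on $\partial B$.
\end{lemma}

\begin{proof}
At $t=0$ the pair $(w,\kappa)=(u,\lambda)$ solves
\[
-\Delta w=\kappa w\ \mbox{ in }\Omega_t,\qquad \partial_\nu w=-c\ \mbox{ on }\partial\Omega_t,\qquad \int_{\partial\Omega_t}w\,d\sigma=mc.
\]
An element $(\psi,s)$ of the kernel of the linearization satisfies $-\Delta\psi=\lambda\psi+su$, $\partial_\nu\psi=0$ and $\int_{\partial B}\psi\,d\sigma=0$. Green's identity with $u$ gives $s=0$, and then $\psi=0$. So there is a smooth curve of solutions $(w_t,\kappa_t)$. For small $|t|$ we have $w_t>0$, and $\kappa_t<\mu_2(\Omega_t)$ because $\mu_2(\Omega_t)$ is continuous in $t$ by the min-max principle. Hence $\kappa_t=\lambda_m(\Omega_t)$ by Lemma \ref{first}.

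Green's identity for $u$ and $w_t$ gives
\[
(\kappa_t-\lambda)\int_{\Omega_t}uw_t\,dx=\int_{\partial\Omega_t}(w_t\,\partial_\nu u+cu)\,d\sigma.
\]
We write the last integrand as $(w_t+u-2a)(\partial_\nu u+c)+(2a-u)\partial_\nu u+2ac-cw_t$, and obtain
\[
(\kappa_t-\lambda)\int_{\Omega_t}uw_t\,dx=\int_{\partial\Omega_t}(w_t+u-2a)(\partial_\nu u+c)\,d\sigma+\int_{\Omega_t}G\,dx+2acP(t)-mc^2.
\]
Here $G=\div((2a-u)\nabla u)=-|\nabla u|^2-\lambda u(2a-u)$ is radial, with $G'(R)=2bc$. Write $w_t-u=tv+O(t^2)$ in $C^2(\overline B)$. By \eqref{trace}, on $\partial\Omega_t$,
\[
w_t+u-2a=t(v-2c\zeta)+O(t^2),\qquad \partial_\nu u+c=tb\zeta+O(t^2).
\]
Both sides of our identity vanish at $t=0$, so Proposition \ref{flow} yields
\[
(\kappa_t-\lambda)\int_{\Omega_t}uw_t\,dx=t^2\Big(b\int_{\partial B}v\zeta\,d\sigma-2bc\|\zeta\|^2+bc\|\zeta\|^2+acP''(0)\Big)+O(t^3).
\]
In particular $\kappa_t-\lambda=O(t^2)$. The terms of order $t$ in $(\Delta+\lambda)(w_t-u)=(\lambda-\kappa_t)w_t$ and $\partial_\nu(w_t-u)=-(\partial_\nu u+c)$ now give the equations for $v$, and \eqref{L2} follows.
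\end{proof}

\begin{proof}[Proof of Theorem \ref{decay}]
Let $Y$ be a spherical harmonic of degree $k\ge1$. The unique solution of $\Delta V+\lambda V=0$ in $B$ with $\partial_\nu V=Y$ has the form $V=g_k(r)Y$. Functions $\gamma(r)Y\in H^1(B)$ have mean zero, so the form $\int_B(|\nabla w|^2-\lambda w^2)\,dx$ is positive on them, as $\lambda<\mu_2(B)$. Thus $V$ maximizes $2\int_{\partial B}wY d\sigma-\int_B(|\nabla w|^2-\lambda w^2)\,dx$ in this class, with maximum $\int_{\partial B}VYd\sigma$. In polar coordinates,
\[
\tau_k:=g_k(R)=\max_\gamma\Big\{2\gamma(R)-R^{1-n}\int_0^R\Big(\gamma'^2+\frac{k(k+n-2)}{r^2}\gamma^2-\lambda\gamma^2\Big)r^{n-1}dr\Big\}.
\]
The admissible $\gamma$ are the same for all $k\ge1$, so $\tau_k\le\tau_1$.

Since the volume is preserved, $\int_{\partial B}\zeta\,d\sigma=0$, and we can write $\zeta=\sum_{k\ge1}\zeta_k$ with $\zeta_k$ a spherical harmonic of degree $k$. Then
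\[
\int_{\partial B}v\,\partial_\nu v\,d\sigma=b^2\sum_{k\ge1}\tau_k\|\zeta_k\|^2\le\tau_1b^2\|\zeta\|^2.
\]
So the right side of \eqref{L2} is at least $-(bc+\tau_1b^2)\|\zeta\|^2$, with equality for a translation. But $\lambda_m$ is invariant under translations, so the constant $bc+\tau_1b^2$, which does not depend on the flow, is zero. The second variation is therefore nonnegative along every volume-preserving flow.
\end{proof}

\end{document}
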